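```latex
\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\calH}{\mathcal H}
\newcommand{\calE}{\mathcal E}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[The optimal spectral gap for square-tiled surfaces]
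{Lyapunov exponents near one:\\ The optimal spectral gap for square-tiled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forni proved that the second Lyapunov exponent of the Kontsevich--Zorich
cocycle is smaller than one. We determine the optimal size of this gap for
square-tiled surfaces, up to absolute constants: among surfaces with at most
$n$ squares, the least value of $1-\lambda_{k+1}$ has order $(k/n)^2$. The
extremal surfaces are explicit and have only simple zeros. In particular, the
principal stratum in genus $g$ contains Teichm\"uller curves with
$\lambda_2\ge 1-O(g^{-2})$, so that bounding the orders of the zeros gives no
uniform gap. We also show that uniform expansion of the underlying graphs does
give a uniform gap.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

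For a partition $\mu$ of $2g-2$, let $\calH(\mu)$ be the stratum of holomorphic
differentials of genus $g$ whose zeros have orders $\mu$. A \emph{square-tiled
surface} is a connected translation surface glued from finitely many unit
squares. Its $\SL_2(\RR)$-orbit is closed, projects to a Teichm\"uller curve,
and carries an invariant probability measure. The Kontsevich--Zorich cocycle
over the Teichm\"uller flow on this orbit has Lyapunov exponents
$\pm\lambda_1,\dots,\pm\lambda_g$, where
\[
1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_g\ge 0.
\]
These numbers control the deviation of ergodic averages of translation flows
\cite{Zor97,For02}. By a theorem of Forni \cite{For02}, the \emph{spectral gap}
$1-\lambda_2$ is positive. The problem we consider is how small it can be.

For the Masur--Veech measures, Kontsevich and Zorich \cite{KZ97} conjectured
that, as $g\to\infty$, the exponent $\lambda_2$ tends to $1$ on hyperelliptic
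components and to $1/2$ on all other components. The hyperelliptic case was
proved by Eskin--Kontsevich--M\"oller--Zorich \cite{EKMZ18}, following a
proposal of Yu \cite{Yu18}. They bound the partial sums of the exponents of a
Teichm\"uller curve from below by those of the normalized Harder--Narasimhan
slopes $w_1\ge\dots\ge w_g$ of the Hodge bundle. This gives
$\lambda_2\ge w_2=1-2/(2g-1)$ on $\calH^{\rm hyp}(2g-2)$. Gaps of order $1/g$
also occur for the curves of Bouw--M\"oller \cite{BM10} and for square-tiled
cyclic covers \cite{EKZ11}.

All of these examples have zeros of large order, and the slope method cannot do
without them. Indeed, Yu and Zuo \cite{YZ12} showed that
$w_2\le 1-1/(\mu_{\max}+1)$, where $\mu_{\max}$ is the largest entry of $\mu$.
In the principal stratum $\calH(1^{2g-2})$ this reads $w_2\le 1/2$. Two
questions arise. Can the gap be of smaller order than $1/g$? Is it bounded
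below when the orders of the zeros are bounded? We answer both by finding the
optimal gap as a function of the number of squares.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item Every square-tiled surface of genus $g$ with $n$ squares satisfies
\[
1-\lambda_{k+1}\ \ge\ c\,(k/n)^2\qquad\text{for }1\le k<g.
\]
\item For every $N\ge1$ there is a square-tiled surface $X_N$ with $n=8N$
squares, of genus $g=2N+1$ and with only simple zeros, such that
\[
1-\lambda_{k+1}\ \le\ C\,(k/n)^2\qquad\text{for }1\le k<g.
\]
\end{enumerate}
In particular, for $1\le k\le n/8$, the minimum of $1-\lambda_{k+1}$ over all
square-tiled surfaces of genus greater than $k$ with at most $n$ squares has
order $(k/n)^2$.
\end{theorem}

For the surfaces $X_N$ we have $n=4g-4$, so $1-\lambda_{k+1}$ has order
$(k/g)^2$ throughout the spectrum. Thus $\lambda_k\to1$ whenever $k=o(g)$,
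although $w_2\le1/2$. To our knowledge, no examples with
$1-\lambda_2=o(1/g)$ were known before, and none with $\lambda_2\to1$ and zeros
of bounded order.

We stress that part~(1) is a bound in terms of the number of squares. We do not
determine the optimal lower bound in terms of the genus alone. Part~(2) shows
that such a bound cannot be of larger order than $g^{-2}$.

\subsection{Applications and related topics}

\subsubsection{Strata with many simple zeros}
Branched covers of $X_N$ give examples in every genus and in many other strata.

\begin{theorem}\label{thm:strata}
There is an absolute constant $C'$ such that, if a partition $\mu$ of $2g-2$
has $n_1\ge1$ entries equal to one, then $\calH(\mu)$ contains a square-tiled
surface with
\[
1-\lambda_{k+1}\ \le\ C'\,(k\,\mu_{\max}/n_1)^2\qquad\text{for }1\le k<g.
\]
In particular, $\calH(1^{2g-2})$ contains a square-tiled surface with
$\lambda_2\ge1-C'/g^2$ for every $g\ge2$.
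\end{theorem}

Hence the value $1/2$ predicted by Kontsevich and Zorich for the principal
strata does not bound, even asymptotically, the exponents of the Teichm\"uller
curves inside them.

\subsubsection{Expander graphs}
Part~(1) of Theorem~\ref{thm:main} comes from a comparison between Lyapunov
exponents and eigenvalues of Schreier graphs, stated in
Proposition~\ref{prop:graph}. A finite group $G$ with a generating pair defines
a square-tiled surface whose squares are the elements of $G$. For such surfaces
the comparison takes the following form.

\begin{corollary}\label{cor:expander}
There is an absolute constant $c_0>0$ such that the following holds. Suppose
that for every generating pair of $G$, the first nonzero eigenvalue of the
Laplacian of the Cayley graph is at least $\varepsilon$. Then every
square-tiled surface of genus at least two defined by a generating pair of $G$
satisfies $\lambda_2\le1-c_0\varepsilon$.
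\end{corollary}

By Breuillard--Gamburd \cite{BG10}, the hypothesis holds with a fixed
$\varepsilon$ for the groups $\SL_2(\mathbb F_p)$, where $p$ runs through an
infinite set of primes.

\subsubsection{Related constructions}
The surface $X_1$ is the \emph{Eierlegende Wollmilchsau} of Forni \cite{For06}
and Herrlich--Schmith\"usen \cite{HS08}, whose exponents are $1,0,0$. The
action of its affine group on homology was determined by Matheus--Yoccoz
\cite{MY10}. The surface $X_N$ is an unramified cyclic cover of $X_1$.
Infinite cyclic covers of $X_1$ appear in work of Hooper--Weiss \cite{HW12},
and the underlying group theory is studied by Bou-Rabee--Hooper \cite{BH20}.
Cocycles twisted by a unitary character were used by Bufetov--Solomyak
\cite{BS20} and Forni \cite{For22} to estimate spectral measures. What is new
here is the estimate for the exponents of the finite covers, together with the
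matching bound for all square-tiled surfaces.

\subsection{Sketch of the proof}

We describe the cocycle by continued fractions, as in \cite{MMY15}. After
division by the tautological growth, each step becomes an averaging operator on
functions on the set of squares. A suitable quadratic energy then decreases at
every step. Four consecutive partial quotients equal to one force a loss of
energy that controls the Dirichlet form of a Schreier graph. The eigenvalues of
a connected graph on $n$ vertices are, up to a constant, at least those of a
path. This gives part~(1).

For part~(2) we need a surface that looks like a long cycle in every rational
direction. We let the free group of rank two act by isometries on the
quaternions, in such a way that the fixed points of the two elements of a basis
stay at distance one along the continued fraction algorithm. In each eigenspace
of the deck group of $X_N\to X_1$, the cocycle is then a product of
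$16\times16$ stochastic matrices whose entries carry phases. For a character
close to the trivial one, all phases are small, however large the partial
quotients are. A complex cone argument in the spirit of Ruelle \cite{Rue79}
shows that the loss of growth is quadratic in the character.

\subsection*{Outline of the paper}
Section~\ref{sec:cocycles} sets up the discrete model of the cocycle.
Section~\ref{sec:lower} contains the energy estimate and the proofs of
Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:expander}. The surfaces $X_N$
are constructed in Section~\ref{sec:surfaces}, and their exponents are
estimated in Section~\ref{sec:upper}. Theorem~\ref{thm:strata} is deduced in
Section~\ref{sec:strata}.

\section{Square-tiled surfaces and cocycles}\label{sec:cocycles}

The material in this section is standard; compare \cite{MMY15}. We give the
details in the form that we need.

\subsection{Cohomology}

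Let $F$ be the free group on $a,b$. A square-tiled surface $X$ is given by a set
$S$ of $n$ squares with a transitive right action of $F$. Here $sa$ is the right
neighbour of a square $s$, and $sb$ is its upper neighbour. The vertices of $X$
correspond to the cycles of the commutator $[a,b]$ on $S$, and a cycle of
length $d$ gives a zero of order $d-1$.

Let $M=\CC^S$ with its $\ell^2$-norm and the unitary representation
$(\rho(w)f)(s)=f(sw)$. We write $Z$ for the space of \emph{cocycles}, that is,
of maps $u\colon F\to M$ with
\[
u(vw)=u(v)+\rho(v)u(w).
\]
For every basis $(v,w)$ of $F$, the map $u\mapsto(u(v),u(w))$ identifies $Z$
with $M^2$.

The complement $X^\circ$ of the vertices retracts onto the graph with vertex set
$S$ and edges from $s$ to $sa$ and to $sb$. Thus $Z$ is the space of
$1$-cochains on this graph, and $H^1(X^\circ,\CC)=Z/Z_0$, where $Z_0$ consists
of the coboundaries $w\mapsto\rho(w)f-f$. Let $Z_1$ be the space of cocycles
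with zero period around every vertex of $X$. Then
\begin{equation}\label{eq:filtration}
Z_0\subset Z_1\subset Z,\qquad Z_1/Z_0=H^1(X,\CC).
\end{equation}

\subsection{Continued fractions}

Let $x=[0;m_1,m_2,\dots]\in(0,1)$ be irrational. Define words $v_r\in F$ and
positive numbers $q_r,\ell_r$ by
\begin{align*}
v_{-1}&=b, & v_0&=a, & v_{r+1}&=v_r^{\,m_{r+1}}v_{r-1},\\
q_{-1}&=1, & q_0&=1, & q_{r+1}&=m_{r+1}q_r+q_{r-1},\\
\ell_{-1}&=1, & \ell_0&=x, & \ell_{r+1}&=\ell_{r-1}-m_{r+1}\ell_r.
\end{align*}
Each pair $(v_r,v_{r-1})$ is a basis of $F$, and $q_r$ is the length of $v_r$.
The sequence $q_r$ is nondecreasing with $q_{r+2}\ge2q_r$, and $\ell_r$ is
decreasing. By induction $q_r\ell_{r-1}+q_{r-1}\ell_r=1+x$, and therefore
\begin{equation}\label{eq:area}
\tfrac12\le q_r\ell_{r-1}\le2,\qquad q_{r-1}\ell_r\le 2.
\end{equation}
By L\'evy's theorem, $r^{-1}\log q_r\to\beta\coloneqq\pi^2/(12\log2)$ for almost
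every $x$.

We equip $Z$ with the Hermitian norms
\[
\|u\|_r^2\coloneqq\|u(v_r)\|^2+\|u(v_{r-1})\|^2,
\]
and denote by $\sigma_{1,r}\ge\dots\ge\sigma_{2n,r}$ the singular values of the
identity map $(Z,\|\cdot\|_0)\to(Z,\|\cdot\|_r)$.

\begin{lemma}\label{lem:coding}
For Lebesgue almost every $x$ and all $1\le j\le g$, we have
\[
\lim_{r\to\infty}\frac{\log\sigma_{j,r}}{\log q_r}=\lambda_j.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be the finite set of pairs $(\rho(v),\rho(w))$, where $(v,w)$ is a
basis of $F$. The map
\[
(x,A,B)\longmapsto(1/x-m,\ A^mB,\ A),\qquad m=\lfloor1/x\rfloor,
\]
preserves the product of the Gauss measure and the counting measure on
$\Omega$. The changes of coordinates on $Z$ from one basis $(v_r,v_{r-1})$ to
the next form a linear cocycle over this map. Its matrices and their inverses
have norm $O(m)$, and $\log m$ is integrable. So Oseledets' theorem applies. In
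these coordinates the filtration \eqref{eq:filtration} depends only on the
point of $\Omega$. Hence the exponents on $Z$ are those of the three graded
pieces taken together.

The space $Z_0\cong M/\CC$ has the quotient norm from $M$, and $Z/Z_1$ has the
$\ell^2$-norm of the periods around the vertices. These norms do not depend on
$r$, and their expressions in the $r$-th coordinates depend only on the point
of $\Omega$. As $\Omega$ is finite, they are uniformly equivalent to the norms
induced by $\|\cdot\|_r$. These two pieces thus have only zero exponents.

For the middle piece, put
\[
g_t=\begin{pmatrix}e^{-t}&0\\0&e^t\end{pmatrix},\qquad
h_x=\begin{pmatrix}1&0\\-x&1\end{pmatrix},
\]
and let $R_r\in\GL_2(\ZZ)$ have as columns the images of $v_r$ and $v_{r-1}$ in
$\ZZ^2$. The surface $R_r^{-1}X$ is the square-tiled surface defined by the
actions of $v_r$ and $v_{r-1}$ on $S$. The first row of $h_xR_r$ has entries in
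$[0,q_r]$, and the second has entries $\pm\ell_r$ and $\mp\ell_{r-1}$. By
\eqref{eq:area}, the matrices $g_{\log q_r}h_xR_r$ stay in a compact subset of
$\GL_2(\RR)$. Consequently, the norm induced by $\|\cdot\|_r$ on $H^1(X,\CC)$
is uniformly equivalent to the Hodge norm of $g_{\log q_r}h_xX$.

The forward exponents of the Hodge norm are $\pm\lambda_1,\dots,\pm\lambda_g$ at
almost every point of the orbit of $X$. This property is invariant under the
upper triangular group, because $g_tbg_{-t}$ is bounded for $t\ge0$ when the
matrix $b$ is upper triangular. By Fubini's theorem it holds at $h_xX$ for
almost every $x$. So the exponents on $Z$, normalized by $\log q_r$, are the
numbers $\pm\lambda_j$ together with zeros. The $g$ largest of them are
$\lambda_1,\dots,\lambda_g$.
\end{proof}

\subsection{The averaging recursion}

For $u\in Z$ we set $U_r\coloneqq u(v_r)/q_r$. With $m=m_{r+1}$, the cocycle
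relation becomes
\begin{equation}\label{eq:recursion}
U_{r+1}=\frac{q_r}{q_{r+1}}\sum_{d=0}^{m-1}\rho(v_r)^dU_r
+\frac{q_{r-1}}{q_{r+1}}\,\rho(v_r)^mU_{r-1}.
\end{equation}
The $m+1$ coefficients are positive and add up to one. Both parts of
Theorem~\ref{thm:main} will be derived from this formula.

\section{The lower bound for the gap}\label{sec:lower}

In this section $X$ is an arbitrary square-tiled surface with $n$ squares.

\subsection{Eigenvalues of Schreier graphs}

For a basis $(v,w)$ of $F$, the Dirichlet form of the corresponding Schreier
graph on $S$ is
\[
D_{v,w}(f)\coloneqq\|\rho(v)f-f\|^2+\|\rho(w)f-f\|^2,\qquad f\in M.
\]
Its eigenvalues lie in $[0,8]$.

\begin{definition}
For $1\le j\le n$, let $\delta_j(X)$ be the minimum, over all bases $(v,w)$ of
$F$, of the $j$-th smallest eigenvalue of $D_{v,w}$.
\end{definition}

The next estimate is a standard fact about connected graphs.

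\begin{lemma}\label{lem:path}
For $1\le j<n$ we have $\delta_{j+1}(X)\ge j^2/(18n^2)$.
\end{lemma}

\begin{proof}
Walk around a spanning tree of the Schreier graph, using each edge of the tree
twice. Cut this walk into $j$ consecutive pieces of at most
$p=\lceil(2n-2)/j\rceil\le3n/j$ steps each. The functions vanishing at the
initial vertex of every piece form a subspace of codimension at most $j$. Let
$f$ be such a function. By Cauchy--Schwarz, the value of $|f|^2$ at any vertex
of a piece is at most $p$ times the sum of the squared increments of $f$ along
that piece. Summing over all steps gives $\|f\|^2\le2p^2D_{v,w}(f)$. The claim
follows from the min-max principle.
\end{proof}

\subsection{A decreasing energy}

We define positive definite Hermitian forms on $Z$ by
\[
\calE_r(u)\coloneqq q_r\ell_{r-1}\|U_r\|^2+q_{r-1}\ell_r\|U_{r-1}\|^2.
\]

\begin{lemma}\label{lem:energy}
We have $\calE_{r+1}\le\calE_r$ for all $r\ge0$. If $r\ge1$ and
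$m_r=m_{r+1}=m_{r+2}=m_{r+3}=1$, then
\[
\calE_r(u)-\calE_{r+3}(u)\ \ge\ \frac1{2384}
\Bigl(D_{v_r,v_{r-1}}(U_r)+\|U_r-U_{r-1}\|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Since $\rho$ is unitary, convexity applied to \eqref{eq:recursion} gives
\[
q_{r+1}\|U_{r+1}\|^2\le m_{r+1}q_r\|U_r\|^2+q_{r-1}\|U_{r-1}\|^2.
\]
Multiply by $\ell_r$ and add $q_r\ell_{r+1}\|U_r\|^2$ to both sides. The result
is $\calE_{r+1}\le\calE_r$.

For the second claim, let $t\in\{r,r+1,r+2\}$ and put
$e_t=U_t-\rho(v_t)U_{t-1}$. As $m_{t+1}=1$, the same computation gives the
identities
\[
U_{t+1}=U_t-\frac{q_{t-1}}{q_{t+1}}e_t,\qquad
\calE_t-\calE_{t+1}=\frac{\ell_tq_tq_{t-1}}{q_{t+1}}\|e_t\|^2.
\]
From $m_t=m_{t+1}=1$ we get $q_{t+1}\le2q_t\le4q_{t-1}$. Together with
\eqref{eq:area}, this shows that the coefficient of $\|e_t\|^2$ is at least
$1/16$. Writing $e$ for the largest of the three norms $\|e_t\|$, we obtain
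$\calE_r-\calE_{r+3}\ge e^2/16$.

Put $A=\rho(v_r)$, $B=\rho(v_{r-1})$, $f=U_r$ and $f'=U_{r-1}$. Then
$\rho(v_{r+1})=AB$ and $\rho(v_{r+2})=ABA$. Moreover, $\|U_{r+1}-f\|\le e$ and
$\|U_{r+2}-f\|\le2e$. The bounds on $e_r,e_{r+1},e_{r+2}$ therefore give
\[
\|f-Af'\|\le e,\qquad\|f-ABf\|\le2e,\qquad\|f-ABAf\|\le4e.
\]
By unitarity we deduce, in turn,
\begin{align*}
\|Af-f\|&=\|ABAf-ABf\|\le6e,\\
\|Bf-f\|&=\|ABf-Af\|\le8e,\\
\|f'-f\|&=\|Af'-Af\|\le7e.
\end{align*}
The sum of the squares of these three norms is at most $149e^2$, and
$16\cdot149=2384$.
\end{proof}

\subsection{Comparing exponents and eigenvalues}

\begin{proposition}\label{prop:graph}
There is an absolute constant $c_0>0$ such that every square-tiled surface $X$
of genus $g$ satisfies
\[
\sum_{j=1}^k(1-\lambda_j)\ \ge\ c_0\sum_{j=1}^k\delta_j(X)
\qquad\text{for }1\le k\le g.
\]
\end{proposition}

\begin{proof}
Write $\delta_j=\delta_j(X)$, and call $r\ge1$ \emph{good} if
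$m_r=\dots=m_{r+3}=1$. Let $r$ be good and $j\le k$. Consider the cocycles $u$
for which $U_r$ is orthogonal to the first $j-1$ eigenvectors of
$D_{v_r,v_{r-1}}$. They form a subspace of codimension $j-1$ in $Z$. On this
subspace, \eqref{eq:area} and $\delta_j\le8$ give
\begin{align*}
\delta_j\calE_r(u)&\le2\delta_j\bigl(3\|U_r\|^2+2\|U_r-U_{r-1}\|^2\bigr)\\
&\le32\bigl(D_{v_r,v_{r-1}}(U_r)+\|U_r-U_{r-1}\|^2\bigr).
\end{align*}
By Lemma~\ref{lem:energy} we have
$\calE_{r+3}\le(1-10^{-5}\delta_j)\calE_r$ there. Hence the $j$-th singular
value of the identity map $(Z,\calE_r)\to(Z,\calE_{r+3})$ is at most
$\exp(-10^{-5}\delta_j/2)$. The norm of its $k$-th exterior power is then at
most $e^{-\Delta}$, where
\[
\Delta\coloneqq\tfrac12\,10^{-5}(\delta_1+\dots+\delta_k).
\]

By ergodicity of the Gauss map, for almost every $x$ the good indices have
density $\alpha$, where $\alpha>0$ is an absolute constant. From any finite set
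of good indices we can select at least a third whose mutual distances are at
least three. All remaining steps have norm at most one by
Lemma~\ref{lem:energy}. So the $k$-th exterior power of
$(Z,\calE_0)\to(Z,\calE_r)$ has norm at most $\exp(-\alpha\Delta r/3+o(r))$.

Finally,
\[
\calE_r(u)=\frac{\ell_{r-1}}{q_r}\|u(v_r)\|^2
+\frac{\ell_r}{q_{r-1}}\|u(v_{r-1})\|^2.
\]
By \eqref{eq:area} and L\'evy's theorem, both coefficients are
$q_r^{-2+o(1)}$ for almost every $x$. Lemma~\ref{lem:coding} now yields
$\sum_{j\le k}(\lambda_j-1)\le-\alpha\Delta/(3\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Since $\lambda_1=1$, Proposition~\ref{prop:graph} and Lemma~\ref{lem:path} give
\[
k(1-\lambda_{k+1})\ \ge\ \sum_{j=1}^{k+1}(1-\lambda_j)\ \ge\
\frac{c_0}{18n^2}\sum_{j=1}^kj^2\ \ge\ \frac{c_0k^3}{54n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:expander}]
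Every basis of $F$ maps to a generating pair of $G$, so
$\delta_2(X)\ge\varepsilon$. Apply Proposition~\ref{prop:graph} with $k=2$.
\end{proof}

\section{The quaternionic surfaces}\label{sec:surfaces}

We now construct the surfaces $X_N$ and put their cocycles into a convenient
normal form.

\subsection{Affine actions on the quaternions}

Let $\HH$ be the real quaternions, and let
$Q=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$. We reserve the letter $i$ for the complex
unit. Define $\varpi\colon F\to Q$ by $\varpi(a)=\qi$ and $\varpi(b)=\qj$. A map
$\tau\colon F\to\HH$ with $\tau(vw)=\tau(v)+\varpi(v)\tau(w)$ defines an
isometric action of $F$ on $\HH$ by
\[
w\cdot y=\varpi(w)y+\tau(w).
\]
If $(v,w)$ is a basis of $F$, then $\varpi(v)$ and $\varpi(w)$ generate $Q$.
Thus $\varpi(v)$, $\varpi(w)$ and $\varpi(vw)$ are all purely imaginary. In
particular, $v$ has a unique fixed point $p(v)$, characterized by
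\begin{equation}\label{eq:fixed}
\tau(v)=(1-\varpi(v))\,p(v).
\end{equation}

\begin{lemma}\label{lem:distance}
For every such action and every $x$, the distance $|p(v_r)-p(v_{r-1})|$ is
independent of $r$.
\end{lemma}

\begin{proof}
It suffices to show that $|p(vw)-p(v)|=|p(w)-p(v)|$ for every basis $(v,w)$,
since we can then apply this $m_{r+1}$ times with $v=v_r$. Translate so that
$p(v)=0$. Then $\tau(v)=0$, and \eqref{eq:fixed} gives
\[
(1-\varpi(vw))\,p(vw)=\varpi(v)(1-\varpi(w))\,p(w).
\]
Take norms, and use $|1-\varpi(vw)|=|1-\varpi(w)|=\sqrt2$.
\end{proof}

\subsection{The surfaces}

From now on, $\tau$ is given by $\tau(a)=0$ and $\tau(b)=1-\qj$. Its values have
integer coordinates. We write $p_r\coloneqq p(v_r)$. Since $p(a)=0$ and
$p(b)=1$, Lemma~\ref{lem:distance} gives
\begin{equation}\label{eq:unit}
|p_r-p_{r-1}|=1\qquad\text{for all }r\ge0.
\end{equation}

\begin{definition}
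The surface $X_N$ has the set of squares $Q\times\ZZ/N$, with the right action
\[
(\gamma,\nu)\,w\coloneqq\bigl(\gamma\varpi(w),\ \nu+\re(\gamma\tau(w))\bigr).
\]
\end{definition}

Concretely, the right neighbour of $(\gamma,\nu)$ is $(\gamma\qi,\nu)$. The
upper neighbour is $(\gamma\qj,\nu+\epsilon)$, where $\epsilon=1$ for
$\gamma\in\{1,\qj\}$, where $\epsilon=-1$ for $\gamma\in\{-1,-\qj\}$, and where
$\epsilon=0$ otherwise.

\begin{lemma}\label{lem:stratum}
The surface $X_N$ is connected and lies in $\calH(1^{4N})$. Its genus is $2N+1$.
\end{lemma}

\begin{proof}
For $w=(ab)^2a^2$ we have $\varpi(w)=1$ and $\tau(w)=1+\qi+\qj-\qk$. Hence
$(1,\nu)w=(1,\nu+1)$. As $\varpi$ is surjective, the action is transitive.

The commutator $w=[a,b]$ has $\varpi(w)=-1$, so it fixes no square. Moreover,
$\varpi(w^2)=1$ and $\tau(w^2)=\tau(w)-\tau(w)=0$. Thus $[a,b]$ has $4N$ cycles,
all of length two.
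\end{proof}

\subsection{Decomposition under the deck group}

For $\theta\in\CC$, define a representation of $F$ on $\CC^Q$ by
\[
(\rho_\theta(w)\varphi)(\gamma)\coloneqq
e^{i\theta\re(\gamma\tau(w))}\,\varphi(\gamma\varpi(w)).
\]
It is unitary for real $\theta$, and $\rho_0$ is the regular representation of
$Q$. For $\theta\in(2\pi/N)\ZZ$, the functions
$(\gamma,\nu)\mapsto e^{i\theta\nu}\varphi(\gamma)$ form a copy of
$\rho_\theta$ inside the representation $\rho$ attached to $X_N$. This gives an
orthogonal decomposition
\begin{equation}\label{eq:decomposition}
\rho=\bigoplus_{j=0}^{N-1}\rho_{2\pi j/N}.
\end{equation}
The induced decomposition of $Z$ is orthogonal for every norm $\|\cdot\|_r$.

For $p\in\HH$, let $T_p$ be the operator on $\CC^Q$ that multiplies by the
function $\gamma\mapsto e^{i\theta\re(\gamma p)}$. Put $P_r\coloneqq\rho_0(v_r)$,
which is a permutation matrix. By \eqref{eq:fixed},
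\[
\rho_\theta(v_r)=T_{p_r}P_rT_{p_r}^{-1}.
\]
For a cocycle $u$ with coefficients in $\rho_\theta$, set
$V_r\coloneqq T_{p_r}^{-1}U_r$ and $J_r\coloneqq T_{p_{r-1}-p_r}$. With
$m=m_{r+1}$, the recursion \eqref{eq:recursion} becomes
\begin{equation}\label{eq:gauge}
V_{r+1}=J_{r+1}\left(\frac{q_r}{q_{r+1}}\sum_{d=0}^{m-1}P_r^{\,d}V_r
+\frac{q_{r-1}}{q_{r+1}}P_r^{\,m}J_rV_{r-1}\right).
\end{equation}
Let $K_r(\theta)$ be the matrix of the map
$(V_r,V_{r-1})\mapsto(V_{r+1},V_r)$ on $\CC^Q\oplus\CC^Q=\CC^{16}$. We call a
matrix \emph{stochastic} if its entries are nonnegative and each row has sum
one.

\begin{lemma}\label{lem:phases}
The matrix $K_r(0)$ is stochastic. Each entry of $K_r(\theta)$ is the
corresponding entry of $K_r(0)$ multiplied by $e^{i\theta\xi}$, for some
$\xi\in[-2,2]$ independent of $\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:unit}, the diagonal entries of $J_r$ have the form
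$e^{i\theta\xi}$ with $\xi\in[-1,1]$. Both claims can now be read off from
\eqref{eq:gauge}.
\end{proof}

\section{Exponents near one}\label{sec:upper}

All estimates on the matrices $K_r(\theta)$ in this section hold for every
irrational $x$, with constants independent of $x$. For $y\in\CC^{16}$ we write
$\|y\|_\infty$ for the maximum norm and
$\osc(y)\coloneqq\max_{j,j'}|y_j-y_{j'}|$. The vector with all entries equal to
one is denoted by $\one$.

\subsection{Uniform mixing at the trivial character}

The following lemma is a quantitative form of the vanishing of the exponents
$\lambda_2$ and $\lambda_3$ of $X_1$; compare \cite{For06,MY10}. We give a
direct proof.

\begin{lemma}\label{lem:mixing}
There is an integer $L\ge2$ such that for all $x$, all $r\ge0$ and all
$y\in\CC^{16}$,
\[
\osc\bigl(K_{r+L-1}(0)\cdots K_r(0)\,y\bigr)\le\tfrac14\|y\|_\infty.
\]
\end{lemma}

\begin{proof}
For $\theta=0$ we have $V_t=U_t$ for all $t$. The recursion
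\eqref{eq:recursion} respects an orthogonal decomposition of $\rho_0$ into
irreducible summands, and we treat each summand separately.

On the constant functions,
$U_{t+1}-U_t=-(q_{t-1}/q_{t+1})(U_t-U_{t-1})$. So the oscillation of
$(U_t,U_{t-1})$ is at least halved at every step.

Now let $u$ be a cocycle with values in a nontrivial irreducible summand. Write
$u_t=u(v_t)$ and $H_t=\max(\|u_t\|,\|u_{t-1}\|)$. We claim that
\begin{equation}\label{eq:additive}
H_{t+1}\le H_t+2m_{t+1}H_r\qquad\text{for all }t\ge r.
\end{equation}

Suppose first that the summand has dimension two. As a real orthogonal
representation, it is $\HH$ with $Q$ acting by left multiplication. Apply
\eqref{eq:fixed} and Lemma~\ref{lem:distance} with $u$ in place of $\tau$. The
fixed point of $v_t$ has norm $\|u_t\|/\sqrt2$, and consecutive fixed points are
at distance at most $\sqrt2H_r$. Hence $\|u_{t+1}\|\le\|u_t\|+2H_r$, which
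implies \eqref{eq:additive}.

Otherwise the summand is a nontrivial character $\chi\colon F\to\{\pm1\}$. The
expression
\[
(1-\chi(w))u(v)-(1-\chi(v))u(w)
\]
is multiplied by $\chi(v)$ when $(v,w)$ is replaced by $(v,vw)$, and it changes
sign when $v$ and $w$ are exchanged. So its absolute value is at most $4H_r$ on
every basis $(v_t,v_{t-1})$. Since $\chi$ cannot be trivial on both elements of
a basis, we conclude that $\|u_t\|\le2H_r$ whenever $\chi(v_t)=1$. There are
three cases.
\begin{itemize}
\item If $\chi(v_t)=1$, then $u_{t+1}=m_{t+1}u_t+u_{t-1}$ with $\|u_t\|\le2H_r$.
\item If $\chi(v_t)=-1$ and $m_{t+1}$ is even, then $u_{t+1}=u_{t-1}$.
\item If $\chi(v_t)=-1$ and $m_{t+1}$ is odd, then $u_{t+1}=u_t-u_{t-1}$ and
$\chi(v_{t+1})=-\chi(v_{t-1})$. Thus one of $u_{t+1}$ and $u_{t-1}$ has norm at
most $2H_r$.
\end{itemize}
In each case \eqref{eq:additive} follows.

Summing \eqref{eq:additive} gives $H_{r+d}\le3(m_{r+1}+\dots+m_{r+d})H_r$ for
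$d\ge1$. From $q_{t+2}\ge2q_t$ and $q_t\ge m_tq_{t-1}$ we get
\[
q_{r+d}\ge2^{(d-3)/2}\,m_{r+j}\,q_r\qquad\text{for }1\le j\le d.
\]
As $H_r\le q_r\max(\|U_r\|,\|U_{r-1}\|)$, it follows that
\[
\|U_{r+d}\|\le3d\,2^{-(d-3)/2}\max(\|U_r\|,\|U_{r-1}\|).
\]
So the components in the nontrivial summands tend to zero as $d\to\infty$,
uniformly in $x$ and $r$. Together with the estimate for the constant
functions, this proves the lemma.
\end{proof}

\subsection{Perturbing the character}

Fix $L$ as in Lemma~\ref{lem:mixing}, and define $\theta_0\in(0,1)$ by
$e^{2L\theta_0}-1=1/64$.

\begin{proposition}\label{prop:growth}
For every irrational $x\in(0,1)$ and every real $\theta$ with
$|\theta|\le\theta_0$, there is a cocycle $u$ with coefficients in
$\rho_\theta$ such that
\[
\|u\|_r\ \ge\ q_r^{\,1-(\theta/\theta_0)^2}
\qquad\text{for all positive multiples $r$ of $L$.}
\]
\end{proposition}

\begin{proof}
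We first let $\theta$ be complex, with $|\theta|\le\theta_0$. For $t\ge1$ put
\[
\Pi_t(\theta)\coloneqq K_{tL-1}(\theta)\cdots K_{(t-1)L}(\theta).
\]
Expand the entries of this product as sums over paths. By
Lemma~\ref{lem:phases}, the matrix $\Pi_t(0)$ is stochastic, and
\begin{equation}\label{eq:perturbation}
\|\Pi_t(\theta)y-\Pi_t(0)y\|_\infty\le(e^{2L|\theta|}-1)\|y\|_\infty
\le\tfrac1{64}\|y\|_\infty.
\end{equation}

Let $\mathcal C$ be the set of vectors $\one+z$ with $z_1=0$ and
$\|z\|_\infty\le1/4$. For such a vector, \eqref{eq:perturbation} gives
\[
y'\coloneqq\Pi_t(\theta)(\one+z)=\one+\Pi_t(0)z+z',\qquad
\|z'\|_\infty\le\tfrac1{32}.
\]
Therefore $|y'_1-1|\le1/2$. By Lemma~\ref{lem:mixing} we also have
$\osc(y')\le1/16+1/16=1/8$. It follows that $y'/y'_1$ lies in $\mathcal C$.

Starting with $y^{(0)}=\one$, we can thus define vectors
$y^{(t)}(\theta)\in\mathcal C$ and scalars $\kappa_t(\theta)$ by
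\[
\Pi_t(\theta)\,y^{(t-1)}(\theta)=\kappa_t(\theta)\,y^{(t)}(\theta).
\]
By induction, the functions $\kappa_t$ are holomorphic on the disc
$|\theta|\le\theta_0$ and satisfy
\[
|\kappa_t(\theta)-1|\le\tfrac12,\qquad\kappa_t(0)=1,\qquad
\kappa_t(-\bar\theta)=\overline{\kappa_t(\theta)}.
\]
The last identity holds because $\Pi_t(-\bar\theta)$ is the complex conjugate of
$\Pi_t(\theta)$.

The function $\frac12(\log\kappa_t(\theta)+\log\kappa_t(-\theta))$ is
holomorphic, is bounded by $\log2$, and vanishes to order at least two at
$\theta=0$. For real $\theta$ it equals $\log|\kappa_t(\theta)|$. The Schwarz
lemma gives
\[
|\kappa_t(\theta)|\ge2^{-(\theta/\theta_0)^2}
\qquad\text{for }\theta\in[-\theta_0,\theta_0].
\]

Now let $\theta$ be real, and let $u$ be the cocycle with $(V_0,V_{-1})=\one$.
For $r=tL$, the first coordinate of $V_r$ is
$\kappa_1(\theta)\cdots\kappa_t(\theta)$. Since $T_{p_r}$ is unitary and
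$q_r\ge2^t$, we obtain
\[
\|u\|_r\ \ge\ q_r\|V_r\|\ \ge\ q_r\,2^{-t(\theta/\theta_0)^2}\ \ge\
q_r^{\,1-(\theta/\theta_0)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
In view of Lemma~\ref{lem:stratum}, it remains to prove
\begin{equation}\label{eq:final}
1-\lambda_{k+1}(X_N)\ \le\ \zeta\coloneqq\left(\frac{2\pi k}{\theta_0N}\right)^2
\qquad\text{for }1\le k\le2N.
\end{equation}
This is clear if $\zeta\ge1$. Otherwise $k<N$, and
Proposition~\ref{prop:growth} applies to $\theta=2\pi j/N$ for $0\le j\le k$.
The resulting $k+1$ cocycles lie in distinct summands of
\eqref{eq:decomposition}, so they are orthogonal for all the norms
$\|\cdot\|_r$. Hence $\sigma_{k+1,r}\ge c_1q_r^{1-\zeta}$ for all positive
multiples $r$ of $L$, with $c_1>0$ independent of $r$. Lemma~\ref{lem:coding}
gives \eqref{eq:final}.

The last assertion of the theorem follows by taking $N=\lfloor n/8\rfloor$.
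\end{proof}

\begin{remark}
For an arbitrary cyclic cover of a square-tiled surface, a character close to
the trivial one need not stay close to it under the affine group. A large
partial quotient can also amplify a small holonomy around a cylinder. For
$X_N$, the first effect is excluded by \eqref{eq:unit}. The second is excluded
because $\rho_\theta(v_r)$ is conjugate to the permutation matrix $P_r$.
\end{remark}

\section{Other strata}\label{sec:strata}

We finish by transporting the examples to other strata through branched covers.

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Put $d=\mu_{\max}+1$ and $N=\lfloor n_1/(4d)\rfloor$. If $k>N$, then
$k\mu_{\max}/n_1\ge1/8$, and the inequality holds for every surface once
$C'\ge64$. Since every stratum contains square-tiled surfaces, we may assume
$N\ge1$ and consider only $k\le N$.

Remove $4Nd$ entries equal to one from $\mu$, and let $\mu_1,\dots,\mu_l$ be the
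remaining entries. Their sum $2g-2-4Nd$ is even. Choose $l$ distinct points of
$X_N$ with rational coordinates in the interiors of squares. Assign to the
$j$-th point a cycle of length $\mu_j+1$ in the symmetric group $S_d$. The
product of these cycles is an even permutation, and hence a commutator in
$S_d$.

The genus of $X_N$ is at least three. We use one handle to cancel this
commutator, send the generators of a second handle to a $d$-cycle and the
identity, and send all other generators to the identity. This defines a
connected cover $Y\to X_N$ of degree $d$ with the chosen local monodromies. The
pulled back differential has $4Nd$ simple zeros over the zeros of $X_N$, and
further zeros of orders $\mu_1,\dots,\mu_l$. So $Y$ lies in $\calH(\mu)$. It is
square-ti
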